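\documentclass[12pt,a4paper]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{\hbar}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Uh}{\mathcal{U}_\hbar(\mathfrak{g})}
\newcommand{\sla}{\mathrm{sl}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\spa}{\mathrm{sp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Classification of the Linear Quantum Spaces\\[.3em]
Realized by Drinfeld Twists}
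\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Drinfeld twist of a semisimple Lie algebra $\g$ defines a covariant
product on every commutative $\g$-module algebra, but this product is
rarely associative. Blohmann realized three quantum spaces in this way and
asked when such a realization exists. We answer the question for all linear
spaces. For every $\g$ and every finite dimensional module $V$, some twist
is associative on the symmetric algebra $S(V)$ if and only if the
$r$-matrix bracket on $S(V)$ is Poisson. The resulting quantum space is
always the braided symmetric algebra. This covers quantum Euclidean and
symplectic spaces, rectangular, symmetric and skew quantum matrices of all
sizes, and two exceptional spaces. For nonlinear spaces we show that all
orbits must be spherical, and that the Poisson condition no longer
suffices: no twist is associative on $E_7/(E_6\cdot\C^*)$.
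\end{abstract}

\section{Introduction}

The coproduct of the Drinfeld--Jimbo algebra $\Uh$ is conjugate to the
undeformed coproduct by a Drinfeld twist $\F$. If $\g$ acts by derivations
on a commutative algebra with multiplication $\mu$, then $\mu\F^{-1}$ is a
$\Uh$-covariant product \cite{GMS}. Since $\F$ is not a cocycle,
associativity depends on the space and on the choice of $\F$. Blohmann
\cite{B} found twists which realize the quantum plane, quantum Euclidean
4-space and quantum Minkowski space. In these examples $\g$ is $\sla_2$ or
$\sla_2\oplus\sla_2$, and the proof compares Clebsch--Gordan coefficients.
He asked which quantum spaces can be realized by a twist.

Several related results are known. Donin, Gurevich and Majid \cite{DGM}
quantized the $r$-matrix bracket when the stabilizers contain a maximal
nilpotent subalgebra. Donin and Shnider \cite{DS} did so on symmetric
spaces. They correct the twist by invariant bidifferential operators, and
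note that a group manifold needs no correction. Berenstein and Zwicknagl
\cite{BZ} introduced braided symmetric algebras, and Zwicknagl \cite{Z}
determined the simple modules for which they are flat. The obstructions of
\cite{BEWW} concern twists which are cocycles and do not apply here.

Two difficulties remain. A correction of the twist has to lie in
$\U(\g)\otimes\U(\g)$, whereas already the Euler operator of a linear space
does not come from $\U(\g)$. Moreover, a twist can be changed in first
order, so its Poisson bracket need not be the $r$-matrix bracket. We
overcome both for all linear spaces.

In Sec.~\ref{sec:twists} we collect the facts on twists and state the
classification (Theorem~\ref{th:main}). In Sec.~\ref{sec:obs} we derive the
necessary conditions. In Sec.~\ref{sec:con} we construct the twists. For the
spinor space of $\so_{10}$ this requires an associator which acts trivially
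on a sphere (Prop.~\ref{pr:sphere}). In Sec.~\ref{sec:E7} we show that the
criterion fails for nonlinear spaces (Theorem~\ref{th:E7}).

Throughout, $\g$ is complex semisimple, $G$ is its simply connected group,
$\U=\U(\g)$ and $\A=(\U\otimes\U)^{\g}$. Unless stated otherwise, the
invariant form gives the short roots of each simple ideal the squared length
$2$. The inverse of the form is $t\in\g\otimes\g$, and
$\varphi=[t_{12},t_{23}]\in\Lambda^3\g$. We write
$u_{12,3}=(\Delta\otimes\id)u$ and $u_{1,23}=(\id\otimes\Delta)u$. The
letter $\mu$ denotes the commutative product of any number of factors, so
that $\mu u$ is an $r$-differential operator for $u\in\U^{\otimes r}$. We
regard $S(V)$ as the algebra of functions on $V^*$.

\section{Quantum Spaces and Drinfeld Twists}\label{sec:twists}

\subsection{Twists and Their Coassociators}

We identify $\Uh$ with $\U[[\h]]$ as an algebra, one simple ideal at a time.
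A \emph{Drinfeld twist} is an element $\F=1+\Ocal(\h)$ of
$(\U\otimes\U)[[\h]]$ with $\Delta_\h=\F\Delta\F^{-1}$. Its coassociator
$\Psi=\F_{12,3}^{-1}\F_{12}^{-1}\F_{23}\F_{1,23}$ is invariant and satisfies
the pentagon equation. We say that $\F$ is \emph{associative on} a
commutative $\g$-module algebra $\X$ if $x\star y=\mu\F^{-1}(x\otimes y)$ is
associative, that is, if
\begin{equation}\label{eq:ass}
  \mu\Psi=\mu .
\end{equation}
The other twists are the $\F T^{-1}$ with $T\in1+\h\A[[\h]]$. Their
coassociators are
\[
  \Psi^T=T_{12,3}\,T_{12}\,\Psi\,T_{23}^{-1}\,T_{1,23}^{-1}.
\]
We may always take an associative twist to be counital. Indeed, setting two
arguments equal to $1$ shows that the central elements
$l=(\varepsilon\otimes\id)\F$ and $r=(\id\otimes\varepsilon)\F$ act on $\X$
as the scalar $c=(\varepsilon\otimes\varepsilon)\F$. So the counital twist
$c\F(r^{-1}\otimes l^{-1})$ gives the same product up to a scalar.

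Let $\mf f$ be the commutator subalgebra of the free Lie algebra on $X,Y$.
We evaluate its elements at $X=t_{12}$, $Y=t_{23}$. Call
$\psi\in\h\mf f[[\h]]$ a \emph{Drinfeld series} if $e^{-\psi}$ solves the
universal associator equations for the braiding $e^{\h t}$. We use three
results of Drinfeld.
\begin{itemize}
\item[(D1)] For every Drinfeld series, $e^\psi$ is the coassociator of a
counital twist $\F$ with $\mathcal R=\F_{21}e^{\h t}\F^{-1}$
\cite[\S3]{D1}, \cite[Thm.~A]{D2}.
\item[(D2)] There is a Drinfeld series $\psi_0(\h X,\h Y)$, where $\psi_0$ is
a complex Lie series with terms of even degree only. It begins with a nonzero
multiple of $[X,Y]$ \cite[\S5]{D2}, \cite{BN}.
\item[(D3)] For $n\ge2$ the Lie algebra $\mf{grt}_1$ contains an element
$\sigma_{2n-1}\in\mf f$ of degree $2n-1$ in which $(\ad X)^{2n-2}Y$ has
nonzero coefficient. It solves the linearized pentagon equation. If $\psi$ is
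a Drinfeld series, $j\geq1$, and $\sigma$ is a linear combination of these
elements, the action of $\mathrm{GRT}_1$ yields a Drinfeld series
$\psi+\h^j\sigma+\Ocal(\h^{j+1})$ \cite[\S5 and Prop.~6.3]{D2}.
\end{itemize}
Let $\Phi$ be the coassociator given by (D2). Let $\F_0$ be a corresponding
twist as in (D1), chosen as a product over the simple ideals.

\subsection{Linear Quantum Spaces}

Let $V$ be a finite dimensional $\g$-module. The \emph{braided symmetric
algebra} $S_\h(V)$ is the $\h$-adic algebra generated by $V$ with relations
$\F_0(\Lambda^2V)$. By (D1) the relations form the negative part of the
braiding, as in \cite{BZ}. It reduces to $S(V)$ modulo $\h$, and is called
flat if it has no $\h$-torsion.

\begin{Definition}
The \emph{basic pairs} are, up to automorphisms of the Lie algebra,
\begin{gather*}
 (\sla_m\oplus\sla_n,\C^m\otimes\C^n)\ \ (1\le m\le n),\qquad
 (\spa_{2n},\C^{2n}),\qquad (\so_N,\C^N)\ \ (N\ge5),\\
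 (\sla_n,S^2\C^n),\qquad(\sla_n,\Lambda^2\C^n),\qquad
 (\so_{10},\C^{16}),\qquad(\mf e_6,\C^{27}).
\end{gather*}
We call $V$ \emph{admissible} if $\g=\g_0\oplus\dots\oplus\g_r$ and
$V=V_0\oplus\dots\oplus V_r$, where $V_0$ is a trivial module, the ideal
$\g_i$ annihilates $V_j$ for $i\ne j$, and $(\g_i,V_i)$ is basic for $i\ge1$.
\end{Definition}

\begin{Theorem}\label{th:main}
For a finite dimensional module $V$ of a semisimple Lie algebra the following
are equivalent.
\begin{itemize}
\item[\textup{(a)}] Some Drinfeld twist is associative on $S(V)$.
\item[\textup{(b)}] $S_\h(V)$ is flat.
\item[\textup{(c)}] The $r$-matrix bracket on $S(V)$ is Poisson, that is,
$\mu\varphi=0$.
\item[\textup{(d)}] $V$ is admissible.
\end{itemize}
Every twist as in \textup{(a)} yields a $\Uh$-module algebra isomorphic to
$S_\h(V)$. Thus a quantum space deforming $S(V)$ is realized by a twist if
and only if it is isomorphic to $S_\h(V)$.
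\end{Theorem}

The relations among (b), (c) and (d) go back to Zwicknagl \cite{Z}, who
proves them for simple $V$; our proof does not use them. The statements about
twists are new. Blohmann's first two spaces are the matrix spaces with
$(m,n)=(1,2)$ and $(2,2)$. Multiplying $\F$ by a 2-cocycle of $\Uh$ does not
change its coassociator. Hence the criterion also holds for all cocycle
twists of $\Uh$, among them the quantum Lorentz algebra of his third example.

\subsection{Restriction to Levi Subalgebras}\label{sec:levi}

Let $\g=\mf n^-\oplus\mf l\oplus\mf n$ with $\mf l$ a standard Levi
subalgebra. The Harish-Chandra projection $\pi$ maps
$(\U^{\otimes r})^\g$ to $(\U(\mf l)^{\otimes r})^{\mf l}$. By the
Poincar\'e--Birkhoff--Witt theorem and a comparison of weights, $u-\pi u$ lies
both in the left ideal generated by the copies of $\mf n$ and in the right
ideal generated by the copies of $\mf n^-$. So $\pi$ is multiplicative,
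commutes with coproducts, and sends $t$ to the corresponding tensor of
$\mf l$. A Drinfeld series has no linear term. Therefore $\pi(e^\psi)$ is the
product of the elements $e^\psi$ of the simple ideals of $\mf l$, each with
the restricted form. The center of $\mf l$ does not appear.

For $u\in\A$ let $u(\lambda,\nu)$ be the eigenvalue of $u$ on the tensor
product of highest weight vectors of weights $\lambda$ and $\nu$. It is a
polynomial in $\lambda,\nu$.

\begin{Lemma}\label{le:dot}
Let $\nu$ be orthogonal to the roots of $\mf l$, and let $\lambda+\rho$ and
$\lambda'+\rho$ be conjugate under the Weyl group of $\mf l$. Then
$u(\lambda,\nu)=u(\lambda',\nu)$ and $u(\nu,\lambda)=u(\nu,\lambda')$.
\end{Lemma}
\begin{proof}
The weight $\nu$ is a character of $\mf l$. Applying it to one factor of
$\pi u$ gives a central element of $\U(\mf l)$, to which Harish-Chandra's
theorem applies.
\end{proof}

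\begin{Lemma}\label{le:euler}
If $u\in\U$ acts on $S(V)$ as the derivation extending
$a\in\operatorname{End}V$, then $\tr a=0$.
\end{Lemma}
\begin{proof}
The vector fields of $\g$ have no divergence, so the antipode $Su$ acts as the
formal adjoint $-a-\tr a$. Applying $u$ and $Su$ to $1$ gives
$0=\varepsilon(u)=\varepsilon(Su)=-\tr a$.
\end{proof}

\section{Obstructions to Associativity}\label{sec:obs}

\subsection{Highest Weight Vectors}

Suppose that $\F_0T^{-1}$ is associative on $\X$. Then $m=\mu T$ satisfies
$m(m\otimes\id)\Phi=m(\id\otimes m)$. In order $\h$ this says that the leading
term of the commutator of $m$ is a biderivation. Antisymmetrizing in order
$\h^2$ gives its Jacobiator. We obtain the following condition.
\begin{itemize}
\item[(P)] There is a skew $\tau\in\A$ such that
$\{f,g\}=\mu\tau(f\otimes g)$ is a biderivation whose Jacobiator equals
$c\,\mu\varphi$ with $c\neq0$.
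\end{itemize}
If $\mu\varphi=0$, then (P) holds with $\tau=0$. Condition (P) passes to
$\g$-stable subalgebras and quotients.

\begin{Proposition}\label{pr:rank}
Let $\X$ be a domain with locally finite action which satisfies \textup{(P)}.
Let $E,H,F$ be the generators belonging to a simple root $\alpha$, and let
$f,g$ be highest weight vectors with $Hf=af$, $Hg=bg$. Then
\begin{equation}\label{eq:rank}
  b\,g\,Ff=a\,f\,Fg .
\end{equation}
\end{Proposition}
\begin{proof}
Both sides vanish if $ab=0$, so let $a,b>0$. In $\U f\otimes\U f$ the vector
$f\otimes Ff-Ff\otimes f$ spans the highest weight vectors of its weight. It
is thus an eigenvector of $\tau$, and $\mu$ annihilates it. Hence
$\{f,Ff\}=0$. The same holds for $g$ and for $fg$.

Pass to the field of fractions and put $u=Ff/(af)$, $v=Fg/(bg)$. As arguments
of derivations we also use $p=a^{-1}\log f$ and $q=b^{-1}\log g$. The three
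identities read
\[
  \{p,u\}=\{q,v\}=\{ap+bq,au+bv\}=0,
\]
so $\{p,v\}=-\{q,u\}$. Since $f\otimes g$ is an eigenvector of $\tau$, the
bracket $\{p,q\}$ is constant. Applying $F$ to it gives $\{p,v\}=\{q,u\}$.
Thus $\{q,u\}=0$, and the Jacobiator vanishes on $(p,q,u)$.

Every positive root vector other than $E$ annihilates $f$, $g$ and $u$. The
only term of $\varphi$ without such a factor is a nonzero multiple of
$E\wedge H\wedge F$. Since $Ep=Eq=0$ and $Eu=Hp=Hq=1$, its value on $(p,q,u)$
is a nonzero multiple of $v-u$. Hence $u=v$.
\end{proof}

In particular, \emph{the ratio of two highest weight vectors of equal weight
is $\g$-invariant}.

\begin{Corollary}\label{co:sph}
If some twist is associative on the coordinate ring of an affine $G$-variety,
then every orbit is spherical.
\end{Corollary}
\begin{proof}
On an orbit closure, invariant rational functions are constant. So its
coordinate ring is multiplicity free, and a Borel subgroup has an open orbit
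\cite{VK}.
\end{proof}

\subsection{Linear Spaces}

\begin{Proposition}\label{pr:nec}
If $S(V)$ satisfies \textup{(P)}, then $V$ is admissible.
\end{Proposition}
\begin{proof}
For $x\in V^*$ let $\g_x$ be the stabilizer and $\mf m_x=\g_x^\perp$. The
trivector $\mu\varphi$ vanishes at $x$ if and only if
\begin{equation}\label{eq:mm}
  [\mf m_x,\mf m_x]\subset\g_x .
\end{equation}

\emph{Step 1: simple modules.} Let $V$ be simple and nontrivial. We first show
that each $S^dV$ is multiplicity free. Take two highest weight vectors of the
same weight and degree. In lowest terms their ratio is $I_1/I_2$, with
homogeneous invariants $I_1,I_2$ of equal degree. Suppose this degree is
positive. For a highest weight vector $\xi\in V^*$ the derivatives
$\partial_\xi I_j$ are highest weight vectors of equal weight, so
$\partial_\xi I_1=c\,\partial_\xi I_2$ with an invariant rational function
$c$. As $V^*$ is simple, $dI_1=c\,dI_2$. Euler's identity gives $I_1=cI_2$,
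and then $dc=0$. So the ratio is constant.

Kac \cite[Thm.~3]{K} classified the simple modules with this property. Apart
from the basic pairs they are $(\g_2,\C^7)$, the spin modules of $\so_7$ and
$\so_9$, and some of the pairs
$(\sla_m\oplus\spa_{2n},\C^m\otimes\C^{2n})$ with $m,n\ge2$. In all cases the
weight spaces of $V$ are one dimensional, so $V\otimes V$ is multiplicity
free. The equivariant map $\mu\tau:\Lambda^2V\to S^2V$ is then zero, and (P)
implies \eqref{eq:mm} for all $x$.

For $\g_2$, $\so_7$, $\so_9$ the generic stabilizers are $\sla_3$, $\g_2$,
$\so_7$. They are semisimple, so by \eqref{eq:mm} they would be symmetric
subalgebras, which they are not. In the last family take
$x=e_1\otimes w_1+e_2\otimes w_2$, where $w_1,w_2$ span a symplectic plane
$W$. The stabilizer preserves $W$ and $W^\perp$. So $\mf m_x$ contains the
off-diagonal block $W\otimes W^\perp$ of $\spa_{2n}$. The brackets of this
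block span $\spa(W)\oplus\spa(W^\perp)$, and $\spa(W)$ does not annihilate
$x$. Thus only the basic pairs remain.

\emph{Step 2: two summands.} Suppose a simple ideal $\mf s$ acts nontrivially
on two simple summands $V_1,V_2$. We derive a contradiction, and may assume
$V=V_1\oplus V_2$. Let $v_1,v_2$ be the highest weight vectors and
$\lambda_1,\lambda_2$ their weights. The support of a dominant weight is the
set of simple roots not orthogonal to it. Two nonproportional highest weight
vectors $f,g$ which are irreducible polynomials have disjoint supports.
Otherwise \eqref{eq:rank} shows that $f$ divides $Ff\ne0$, which is impossible
by degree and weight.

Write $V_i=W_i\otimes W_i'$, where $\mf s$ acts on $W_i$ and the other ideals
on $W_i'$. The module $W_1\otimes W_2$ is reducible. Take a highest weight
vector outside its Cartan component and tensor it with those of $W_1'$ and
$W_2'$. This gives an irreducible polynomial of bidegree $(1,1)$ whose support
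contains the supports of both $W_i'$. Comparison with $v_i$ shows that $W_i'$
is trivial. We may therefore assume $\g=\mf s$. By Step~1, $\lambda_1$ and
$\lambda_2$ are multiples of fundamental weights $\omega_i$ and $\omega_j$,
and $i\ne j$. In particular we may assume that $V_1$ is not a symplectic
vector module.

\emph{Step 3: $\tau$ is a multiple of $t$ on $V_1\otimes V_2$.} Write this
operator as $\sum a_k\otimes b_k$ with linearly independent $b_k$. By the
Leibniz rule the same formula holds on $S(V_1)\otimes V_2$, with $a_k$ acting
as a derivation. Applying a linear form to the second factor shows that this
derivation is the action of an element of $\U$. So it preserves the ideal of
the cone of highest weight vectors in $V_1^*$. The base of this cone is a flag
variety $G/P$. By Demazure's theorem \cite{De} its automorphism group has Lie
algebra $\g$. (The exceptions come from the symplectic vector modules, the
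spin modules of $\so_{2n+1}$, and $(\g_2,\C^7)$, and $V_1$ is none of these.)
Hence $a_k\in\g+\C\,\id$, and $a_k\in\g$ by Lemma~\ref{le:euler}. The support
of $\lambda_2$ has one element, so $\g$ occurs only once in
$\operatorname{End}V_2$. Thus $\tau=ct$ on $V_1\otimes V_2$.

\emph{Step 4: $c=0$.} Computing $\{v_1^av_2^b,v_2\}$ gives
\[
  \tau(a\lambda_1+b\lambda_2,\lambda_2)=a\,c\,(\lambda_1,\lambda_2)
\]
for natural $a,b$, hence for all complex $a,b$. Let $\mf l$ be the Levi
subalgebra omitting the node $j$, and $\mf l'$ the one omitting $i$ and $j$.
The weight $\kappa=2\rho_{\mf l}-2\rho_{\mf l'}$ is nonzero and orthogonal to
$\lambda_2$ and to the roots of $\mf l'$. So
$\kappa=a\lambda_1+b\lambda_2$ with $a\ne0$. The longest Weyl group elements
satisfy $w_{\mf l'}w_{\mf l}\rho=\rho-\kappa$. Lemma~\ref{le:dot} gives
$\tau(-\kappa,\lambda_2)=\tau(0,\lambda_2)=0$. As $(\lambda_1,\lambda_2)>0$,
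we get $c=0$.

The bracket now vanishes on all generators, so \eqref{eq:mm} holds at every
point $(x_1,x_2)$. It implies $[\mf m_{x_1},\mf m_{x_1}]\subset\g_{x_2}$ for
all $x_2$, so $\mf m_{x_1}$ is abelian. But if $x_1$ is a highest weight
vector of weight $\nu$, then $\mf m_{x_1}$ contains the Cartan element dual to
$\nu$ and the highest root vector. These do not commute.
\end{proof}

\section{Constructing Associative Twists}\label{sec:con}

\subsection{The General Approach}\label{sec:gen}

Call a coassociator \emph{trivial modulo} a subalgebra $\mf k$ if its image in
$(\U/\mf k\U)^{\otimes3}$ is $1$. Eq.~\eqref{eq:ass} holds along the orbit of
a point $x$ of an affine variety if and only if $\Psi$ is trivial modulo
$\g_x$. It suffices to check this on a dense union of orbits.

We argue order by order, as in \cite{DS}. Suppose
$\mu\Psi=\mu+\h^j\eta+\Ocal(\h^{j+1})$. Applying $\mu$ to the pentagon
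equation shows that $\eta$ is a Hochschild cocycle. Passing to
$\Psi^{1-\h^ju}$ with $u\in\A$ replaces $\eta$ by $\eta-d(\mu u)$, where
\[
  d(\mu u)=\mu(u_{12}+u_{12,3}-u_{23}-u_{1,23}).
\]
So the task is to find a primitive of $\eta$ in $\mu\A$.

Let $\g=\mf k\oplus\mf p$ be a symmetric decomposition with involution
$\theta$. Let $K$ be a group of automorphisms with Lie algebra $\mf k$ which
contains $\theta$. The invariant polydifferential operators on the symmetric
space form the complex $\mathcal C^r=((\U/\mf k\U)^{\otimes r})^K$.
Symmetrization $S(\mf p)\to\U/\mf k\U$ is an equivariant isomorphism of
coalgebras. Hence $\mathcal C$ is isomorphic to its graded complex of
symbols, and $H^3(\mathcal C)=(\Lambda^3\mf p)^K=0$. Thus \emph{every
3-cocycle in $\mathcal C$ has a primitive in $\mathcal C$ of no higher order}.

\subsection{Quantum Matrices and Symplectic Spaces}

This case needs no correction. The argument is essentially known
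\cite{DGM,DS,LS}.

\begin{Proposition}\label{pr:mat}
The twist $\F_0$ is associative for $(\spa_{2n},\C^{2n})$ and for
$(\sla_m\oplus\sla_n,\C^m\otimes\C^n)$.
\end{Proposition}
\begin{proof}
We use Sec.~\ref{sec:levi}. In the symplectic case the open orbit has
stabilizer $[\mf l,\mf l]+\mf n^-$ with $[\mf l,\mf l]=\spa_{2n-2}$, and
$\Phi$ is trivial modulo this subalgebra.

For matrices take
$[\mf l,\mf l]=\sla_m\oplus\sla_m\oplus\sla_{n-m}$. Up to conjugation, the
stabilizer of a matrix of rank $m$ contains $\mf n^-$, $\sla_{n-m}$ and a
diagonal $\mf d\subset\sla_m\oplus\sla_m$. Let $t',t''$ be the tensors of the
two copies of $\sla_m$. Since $\psi_0$ is even, $\Phi$ takes the same value at
$t'+t''$ and at $t'-t''$. The latter tensor lies in
$\mf d\otimes\g+\g\otimes\mf d$, so this value is trivial modulo $\mf d$.
\end{proof}

\subsection{Quantum Euclidean Spaces and the Spinor Space}\label{sec:sphere}

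Let $\g=\so_N$, $N\ge5$, and $k=N/2-1$. We normalize the form so that the
highest weight $\varepsilon_1$ of $\C^N$ has length $1$; this only rescales
$\h$. The functions on the sphere are $\bigoplus_l\Ha_l$, where $\Ha_l$ is the
space of harmonics of degree $l$. The Casimir element $C$ acts on $\Ha_l$ by
$(l+k)^2-k^2$.

The $O_{N-1}$-invariants of $\xi_1,\xi_2\in\mf p$ are freely generated by
$|\xi_1|^2$, $|\xi_2|^2$, $|\xi_1+\xi_2|^2$. Up to a common factor these are
the symbols of $C_1$, $C_2$ and $C_{12}=\Delta C$. Hence
\begin{equation}\label{eq:C2}
  \mathcal C^2\cong\C[x^2,y^2,z^2],\qquad
  (x^2,y^2,z^2)=(C_1+k^2,\,C_2+k^2,\,C_{12}+k^2),
\end{equation}
and the degree of a polynomial is the order of the operator. This already
yields an associative twist on $\C^N$. To pass from $\so_8$ to $\so_{10}$ we
need a coassociator of the special form $e^\psi$. The following lemma is
proved in the appendix.

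\begin{Lemma}\label{le:regge}
Let $f\in\C[x^2,y^2,z^2]$ and $df=\mu\phi$ with $\phi\in\mf f$. Then
$\partial_z(\partial_x^2-\partial_y^2)f=0$, and likewise for all permutations
of $x,y,z$.
\end{Lemma}

\begin{Proposition}\label{pr:sphere}
There is a Drinfeld series $\psi$, depending on $N$, such that $e^\psi$ is
trivial modulo $\so_{N-1}$.
\end{Proposition}
\begin{proof}
We claim that every cocycle $\eta=\mu\phi$ with $\phi\in\mf f$ is a linear
combination of the cocycles $\mu\sigma_{2n-1}$. Let $\eta\neq0$, and choose a
primitive $f$ of minimal degree $2n$. Expand it as
\[
  f=\sum f_{ijl}\,\frac{x^{2i}y^{2j}z^{2l}}{(2i)!\,(2j)!\,(2l)!}.
\]
Lemma~\ref{le:regge} gives $f_{i+1,j,l}=f_{i,j+1,l}$ for $l\ge1$, and the
permuted relations. So the coefficients with $i+j+l=n$ and at least two
nonzero indices all have the same value $c$. Put $c=0$ if there are none.

Suppose $c=0$. The top part of $f$ is then
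$\alpha x^{2n}+\beta y^{2n}+\gamma z^{2n}$, and the symbol of $\eta$ in degree
$2n$ is proportional to
\[
 (\beta-\alpha)|\xi_2|^{2n}+(\alpha+\gamma)|\xi_1+\xi_2|^{2n}
 -(\beta+\gamma)|\xi_2+\xi_3|^{2n}.
\]
It vanishes for $\xi_2=0$, because $\mu\phi$ vanishes when the middle argument
is constant. So $\alpha=\beta=-\gamma$. But $x^{2n}+y^{2n}-z^{2n}$ is closed,
which contradicts minimality. Therefore $c\ne0$ and $n\ge2$.

The operator $\mu\sigma_{2n-1}$ has order at most $2n$. In its symbol of
degree $2n$, only $(\ad X)^{2n-2}Y$ contributes to the part of degree $2n-2$
in $\xi_1$. This part is a nonzero multiple of
$((\ad\xi_1)^{2n-2}\xi_2,\xi_3)$, which does not vanish on $\mf p$. By
Sec.~\ref{sec:gen} a minimal primitive of $\mu\sigma_{2n-1}$ thus has degree
exactly $2n$, and its constant $c$ is nonzero. Subtracting a multiple of it
from $f$ we reach $c=0$, so the minimal degree drops. The claim follows by
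induction.

Now let $\psi=\sum\h^i\psi_i$ be a Drinfeld series with
$\mu e^\psi=\mu+\h^j\eta+\Ocal(\h^{j+1})$. Since
$\psi=(e^\psi-1)(1+\Ocal(\h))$, we have $\eta=\mu\psi_j$. By the claim and
(D3) we can remove $\eta$ without changing $\psi$ modulo $\h^j$. The
resulting sequence of Drinfeld series converges $\h$-adically.
\end{proof}

\begin{Corollary}\label{co:spin}
There are associative twists for $(\so_N,\C^N)$ and $(\so_{10},\C^{16})$.
\end{Corollary}
\begin{proof}
The first case follows from (D1). In the second take
$\mf l=\so_8\oplus\C$. Under $\mf l$ the spinors split into the two half-spin
modules of $\so_8$, one of which is annihilated by $\mf n^-$. A nonisotropic
vector in that summand has an open orbit and is annihilated by
$\mathrm{spin}_7+\mf n^-$. Let $\psi$ be the series of Prop.~\ref{pr:sphere}
for $N=8$. Triality preserves $t$ and maps $\so_7$ to $\mathrm{spin}_7$. So
$\pi(e^\psi)$ is trivial modulo $\mathrm{spin}_7$. By Sec.~\ref{sec:levi},
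$e^\psi$ is trivial modulo $\mathrm{spin}_7+\mf n^-$.
\end{proof}

\subsection{Symmetric and Skew Quantum Matrices}

\begin{Proposition}\label{pr:skew}
There are associative twists for $(\sla_n,S^2\C^n)$ and
$(\sla_n,\Lambda^2\C^n)$.
\end{Proposition}
\begin{proof}
We treat all $n$ at once. Let $x$ be the symmetric or skew matrix of
generators. Let $\xi_i$ be the matrix of symbols of the derivatives acting on
the $i$-th argument, and $y_i=x\xi_i$. We scale $\xi_i$ so that the entries of
$y_i$ are the symbols of the generators $e_{ab}$ of $\mathrm{gl}_n$. The trace
of a word in the $y_i$ is invariant under rotation and, by transposition,
under reversal.

Let $\mathcal D^r$ be the polynomial algebra on the traces of nonempty words
in $y_1,\dots,y_r$, taken up to rotation and reversal. We read its elements as
normally ordered operators. By the fundamental theorems of invariant theory,
$\mathcal D^r$ maps onto the $GL_n$-invariant $r$-differential operators with
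polynomial coefficients. In bounded order it does so bijectively for large
$n$. The Hochschild differential acts by substituting sums of the $y_i$, so it
does not depend on $n$. By the Hochschild--Kostant--Rosenberg theorem,
$H^3(\mathcal D)$ is the alternating trilinear part of $\mathcal D^3$. It is
zero, since each trilinear monomial, including $\tr(y_1y_2y_3)$, is fixed by a
transposition.

Put $R=\C[n,n^{-1}]$ and
$\bar e_{ab}=e_{ab}-n^{-1}\delta_{ab}\sum_ce_{cc}\in\sla_n$. Call an element
of $\U^{\otimes r}$, given for all $n$, \emph{natural} if it is an $R$-linear
combination of complete contractions of products of the $\bar e_{ab}$. Natural
elements are invariant, include $t$, and are closed under products and
coproducts. Normal ordering shows that $\mu u\in\mathcal D^r\otimes R$ for
natural $u$.

Every monomial in the traces of words in $\bar y_i=y_i-n^{-1}\tr y_i$ is the
principal symbol of such a $\mu u$. Together with $\tr y_1$ and $\tr y_2$
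these traces generate $\mathcal D^2\otimes R$, and $\tr y_i$ is a multiple of
the Euler operator $\mathcal E_i$. By induction on the order, each element of
$\mathcal D^2\otimes R$ has the form
\begin{equation}\label{eq:beta}
  \beta=\sum_{a,b}\mu\,u_{ab}\,\mathcal E_1^a\mathcal E_2^b,
  \qquad u_{ab}\ \text{natural}.
\end{equation}

Suppose that $T$ has natural coefficients and that
$\mu\Phi^T=\mu+\h^j\eta+\Ocal(\h^{j+1})$ for all $n$. Then $\eta$ is a cocycle
in $\mathcal D^3\otimes R$, so $\eta=d\beta$ with $\beta$ as in
\eqref{eq:beta}. Consider $\delta=\eta-d(\mu u_{00})$. It annihilates triples
of local holomorphic functions which are homogeneous of degree zero. It also
comes from $\U^{\otimes3}$, so it is linear over invariant functions in each
argument. For even $n$ the invariant $\det x$ is not zero. Every homogeneous
polynomial is then locally a fractional power of $\det x$ times a function of
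degree zero. So $\delta$ acts as zero for all even $n$. Its coefficients are
Laurent polynomials in $n$, hence $\delta=0$ for all $n$. The natural element
$u_{00}$ therefore removes $\eta$, and the induction continues.
\end{proof}

\subsection{The Exceptional Jordan Algebra}

\begin{Proposition}\label{pr:E6}
There is an associative twist for $(\mf e_6,\C^{27})$.
\end{Proposition}
\begin{proof}
Identify $V^*$ with the exceptional Jordan algebra. The generic stabilizer is
the symmetric subalgebra $\mf f_4$, and $\mf p$ consists of the
multiplications $L_a$ by traceless elements $a$. Let $K$ be generated by $F_4$
and $\theta$. We show that every even $F_4$-invariant polynomial on
$\mf p\oplus\mf p$ is the restriction of an invariant on $\g\oplus\g$.
Symmetrization, averaging over $\theta$ and induction on the order then give
$\mathcal C^2=\mu\A^\theta$. So the induction of Sec.~\ref{sec:gen}, started
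at $\Phi$, can be carried out with $\theta$-invariant $T$.

By \cite{S}, $\C[\mf p\oplus\mf p]^{F_4}$ is freely generated by the three
polarizations of $\tr a^2$, the four polarizations of $\tr a^3$, and one
quartic. Its even part is generated by the quadrics, the quartic and the
products of two cubics. Under the group $GL_2$ which mixes the two arguments,
these products form two simple modules, of highest weights $(6,0)$ and
$(4,2)$. The restricted invariants form a $GL_2$-stable subalgebra which
contains the quadrics. We find the other generators in it, writing $a$ for
$L_a$ inside brackets.

The quartic $q_4=([a,b],[a,b])$ is nonzero, $SL_2$-invariant, and vanishes on
pairs from a two dimensional Cartan subspace $\mf a\subset\mf p$. So it is not
a multiple of the Gram determinant, and it can serve as the quartic generator.

If $a$ has eigenvalues $a_1,a_2,a_3$, then $L_a$ has the eigenvalues $a_i$
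once and $-a_i/2$ eight times. Hence $\tr L_a^6=\frac98\sum a_i^6$, which is
not a multiple of $(\tr a^2)^3$. This gives $(\tr a^3)^2$ and with it the
module $(6,0)$.

Finally, $q_6=([a,[a,b]],[a,[a,b]])$ is a highest weight vector of weight
$(4,2)$. Among the polynomials in the quadrics and $q_4$, such vectors are
spanned by $(a,a)q_4$ and $(a,a)$ times the Gram determinant. But for
$a\in\mf a$ and $b$ in the subspace of $\mf p$ belonging to a restricted root
$\alpha$ we have $q_6=\alpha(a)^4(b,b)$. This is not divisible by $(a,a)$. So
$q_6$ supplies the module $(4,2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Each of (a) and (c) implies (P), and hence (d) by Prop.~\ref{pr:nec}. We have
found an associative twist for every basic pair; automorphisms do no harm,
since they preserve $\Phi$. Products of these twists show that (d) implies
(a). If $S_\h(V)$ is flat, its commutator defines a Poisson bracket on $S(V)$.
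By (D1) it agrees with the $r$-matrix bracket on generators. So (b) implies
(c).

It remains to identify the product of an associative counital twist
$\F=\F_0T^{-1}$ with $S_\h(V)$, which also proves that (a) implies (b). We
know that $V$ is admissible, and we claim that $T$ preserves
$\Lambda^2V[[\h]]$. On $V_i\otimes V_i$ with $i\geq 1$ this holds because the
module is multiplicity free. If one factor is trivial, it holds by
counitality.

For distinct $i,j\ge1$, $T$ is a scalar on the simple modules $V_i\otimes V_j$
and $V_j\otimes V_i$. We must show that the two scalars agree. The twist
$\F_0$ acts trivially on $S(V_i)\otimes V_j$ and $V_j\otimes S(V_i)$. So for
$f\in S(V_i)$ and $y\in V_j$ we have
\[
  f\star y=(zf)\,y,\qquad y\star f=(z'f)\,y,
\]
with central $z,z'\in1+\h\,\U(\g_i)[[\h]]$. Let $z/z'$ act on $V_i$ by $c$. As
$V_i$ generates $S(V_i)[[\h]]$ under $\star$, associativity shows that $z/z'$
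acts on $S^dV_i$ by $c^d$. So $\log(z/z')$ acts as $\log c$ times the Euler
operator. Lemma~\ref{le:euler}, applied in each order of $\h$, gives $c=1$.

Thus $\star$ annihilates $\F(\Lambda^2V[[\h]])=\F_0(\Lambda^2V[[\h]])$. We
obtain a graded homomorphism of module algebras
$S_\h(V)\to(S(V)[[\h]],\star)$. It is bijective modulo $\h$, and its target is
free of finite rank in each degree. Hence it is an isomorphism. \qed

\section{A Quantum Symmetric Space without a Twist}\label{sec:E7}

It is natural to expect that (c) implies (a) for every irreducible affine
$G$-variety. This is false.

\begin{Theorem}\label{th:E7}
No Drinfeld twist is associative on the coordinate ring of the symmetric space
$E_7/(E_6\cdot\C^*)$.
\end{Theorem}

By \cite{DS} the $r$-matrix bracket of this space is Poisson and has a
covariant quantization. Our obstruction exploits the fact, discovered by
Helgason \cite{H}, that the center of $\U(\mf e_6)$ does not yield all
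invariant differential operators on $E_6/F_4$. We need a computation in rank
one, which is done in the appendix.

\begin{Lemma}\label{le:one}
Let $\g=\so_N$ with $N=3$ or $N\ge5$, normalized as in Sec.~\ref{sec:sphere}.
Let $T$ be counital and $\Phi^T$ trivial modulo $\so_{N-1}$. Suppose that
\[
  \log T(a\varepsilon_1,b\varepsilon_1)=P(a+k)+P(b+k)-P(a+b+k)
\]
with $P\in\C[x][[\h]]$. Then the coefficient of $\h^6$ in $P(x)-P(-x)$ is
$-\frac1{945}k(k-1)x^5+\beta x^3+\beta'x$, where $\beta$ depends only on $k$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{th:E7}]
Let $\mf k=\mf e_6\oplus\C$. A Cartan subspace $\mf a\subset\mf p$ has
dimension three, and its centralizer is $\mf a\oplus\so_8$. Choose compatible
positive roots and write $\rho=\rho_{\mf a}+\rho_0$, where $\rho_0=(3,2,1,0)$
belongs to $\so_8$. The restricted root system has type $C_3$. In suitable
coordinates $\xi=(y_1,y_2,y_3)$ on $\mf a^*$ its positive roots are as follows.
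\[
\begin{array}{c|c|c|c|c}
 (\xi,\alpha)&(\alpha,\alpha)&\text{multiplicity}&N&
 \kappa_\alpha=k(k-1)(\alpha,\alpha)\\ \hline
 2y_i&2&1&3&-1/2\\
 y_i\pm y_j\ \ (i<j)&1&8&10&12
\end{array}
\]
Here the Levi subalgebra of a simple restricted root has an ideal $\so_N$
which meets $\mf k$ in $\so_{N-1}$, and $\alpha$ is its weight
$\varepsilon_1$.

Assume that $T$ is counital and $\Phi^T$ is trivial modulo $\mf k$. Let
$\mf l$ be the Levi subalgebra of a set of simple restricted roots. The
Iwasawa decomposition gives
$\U/(\mf k\U+\U\mf n)=\U(\mf l)/(\mf k\cap\mf l)\U(\mf l)$. So
$(\pi\Phi)^{\pi T}$ is trivial modulo $\mf k\cap\mf l$.

For $\mf l=\mf a\oplus\so_8$ this says that $\log T(\lambda,\nu)$ is a
2-cocycle on $\mf a^*$. It is polynomial in each order. Hence
\[
 \log T(\lambda,\nu)=P(\lambda+\rho_{\mf a})+P(\nu+\rho_{\mf a})
 -P(\lambda+\nu+\rho_{\mf a})+b(\lambda,\nu)
\]
with $P\in\C[\mf a^*][[\h]]$ and a skew bilinear form $b$. Symmetrizing and
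applying Lemma~\ref{le:dot}, we find:
\begin{itemize}
\item[$(*)$] If $\xi+\rho_0$ and $\xi'+\rho_0$ are conjugate under the Weyl
group of $\mf l$, then $P(\xi+\nu)-P(\xi'+\nu)$ is constant as
$\nu\in\mf a^*$ ranges over the weights orthogonal to the roots of $\mf l$.
\end{itemize}

Let $\alpha$ be a simple restricted root. Then $(*)$ applies to
$\xi'=s_\alpha\xi$. For $N=10$ this is the conjugacy of $(\pm x,3,2,1,0)$ in
type $D_5$. So $P(\xi)-P(s_\alpha\xi)$ depends only on
$x=(\xi,\alpha)/(\alpha,\alpha)$. We compute it on the line
$\rho_{\mf a}+\C\alpha$ by projecting $\pi T$ to $\so_N$ and using
Lemma~\ref{le:one}, with $(\alpha,\alpha)\h$ in place of $\h$. Now sum along a
reduced word for the longest element $-1$ of the restricted Weyl group. For
the coefficient $P_6$ of $\h^6$ we obtain
\begin{equation}\label{eq:R}
 R(\xi):=P_6(\xi)-P_6(-\xi)=\sum_{\alpha>0}
 \Bigl(-\frac{\kappa_\alpha}{945}(\xi,\alpha)^5
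 +\beta_\alpha(\xi,\alpha)^3\Bigr)+\text{linear terms},
\end{equation}
where $\beta_\alpha$ depends only on the length of $\alpha$.

Next let $\mf l=\mf e_6\oplus\C$ be the Levi subalgebra of the roots
$y_i-y_j$. The weights orthogonal to its roots are $\zeta=(z,z,z)$. Let
$\eta=(3,-1,-2)$. On $\eta+\rho_0$ the weights of $\C^{27}$ take the values
\[
  -2\eta_i\quad\text{and}\quad\eta_i+\{0,0,\pm1,\pm2,\pm3\},\qquad i=1,2,3.
\]
This multiset consists of $\pm6,\pm5$ once, $\pm4,\pm3$ twice, and
$\pm2,\pm1,0$ three times. Replacing $\eta$ by $-\eta$ negates it and so leaves
it unchanged. The power sums of the 27 weights generate the Weyl group
invariants of $E_6$ \cite{M}. Hence $\eta+\rho_0$ and $-\eta+\rho_0$ are
conjugate. By $(*)$, $P(\zeta+\eta)-P(\zeta-\eta)$ does not depend on $z$.
Adding its values at $z$ and $-z$ shows that $R(\zeta+\eta)-R(\zeta-\eta)$
does not depend on $z$ either.

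We compute its coefficient of $z^2$ from \eqref{eq:R}. Only the roots $2y_i$
and $y_i+y_j$ contribute. At $\zeta\pm\eta$ they take the values
$2z\pm2\eta_i$ and $2z\mp\eta_l$, where $\{i,j,l\}=\{1,2,3\}$. The cubic terms
give a multiple of $\sum\eta_i=0$. The quintic terms give
\[
  -\frac{80}{945}\Bigl(-\frac12\cdot8-12\Bigr)\sum_i\eta_i^3 .
\]
This is not zero, since $\sum\eta_i^3=18$. We have reached a contradiction.
\end{proof}

\section{Conclusion}

A linear quantum space is realized by a Drinfeld twist exactly when it is a
flat braided symmetric algebra. For a basic pair this is the only graded
quantum space deforming $S(V)$, since $V\otimes V$ is multiplicity free and so
the quadratic relations are forced. The twists we have constructed are also
associative on every quotient of $S(V)$ by a $\g$-stable ideal, for instance
on spheres and determinantal varieties. On the other hand, no twist realizes
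the braided product of two quantum planes, or the quantization of $S(\sla_n)$,
$n\ge3$, which is covariant under the adjoint action \cite{Do}.

Uniqueness holds for the quantum space. The uniqueness of the twist up to a
central coboundary, as stated in \cite{B}, cannot be taken literally. On the
plane, the algebraically independent elements $C_1,C_2,t$ multiply the product
$S^a\otimes S^b\to S^{a+b}$ by polynomials in only two variables. So
$\mu u=0$ for some $u\ne0$ in $\A$, which we can take counital and not
symmetric. Then $1+\h u$ does not change the star product and is not a
coboundary.

For nonlinear spaces, Cor.~\ref{co:sph} and Theorem~\ref{th:E7} give two
obstructions of different kinds. We do not classify these spaces, and we have
not considered real structures.

\appendix
\section{Appendix}

\textit{Proof of Lemma~\ref{le:regge}.} We use a symmetry modelled on Regge's
symmetry of $6j$-symbols \cite{R} and on the reflection identity for conformal
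four-point integrals \cite{DO}.

The space $\Ha_a$ is spanned by the powers $(z,\cdot)^a$ with isotropic $z$.
So the $O_N$-invariant linear forms on
$\Ha_{a_1}\otimes\dots\otimes\Ha_{a_4}$ are the polynomials in the six
independent variables $z_{ij}=(z_i,z_j)$, $i<j$, which have degree $a_i$ in
$z_i$. Their total degree in the $z_{ij}$ is $p=\frac12\sum a_i$. By Wick's
formula, the integral of the product over the sphere is a nonzero multiple of
\[
  \omega_a=\sum_m\frac{z^m}{m!}
  =\sum_m\prod_{i<j}\frac{z_{ij}^{m_{ij}}}{m_{ij}!},
\]
where the sum runs over all monomials of multidegree $a$.

On these forms $t_{12}$ acts as
$\sum_{r,s}z_1^rz_2^s\,\partial_{z_1^s}\partial_{z_2^r}
-(z_1,z_2)(\partial_{z_1},\partial_{z_2})$. Put
$\partial_{ij}=\partial/\partial z_{ij}$ and
$\vartheta_{ij}=z_{ij}\partial_{ij}$. Since $(z_i,z_i)=0$, the chain rule gives
\begin{equation}\label{eq:t12}
\begin{split}
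 t_{12}={}&(z_{14}z_{23}-z_{12}z_{34})\partial_{13}\partial_{24}
 +(z_{13}z_{24}-z_{12}z_{34})\partial_{14}\partial_{23}\\
 &+\vartheta_{13}\vartheta_{23}+\vartheta_{14}\vartheta_{24}
 +\vartheta_{12}\vartheta_{34}-(p+2k)\vartheta_{12}.
\end{split}
\end{equation}
Let $J$ exchange each $z_{ij}$ with the variable of the complementary pair of
indices. It maps $\omega_a$ to $\omega_{a'}$, where $a_i'=p-a_i$. We have
$\vartheta_{12}-\vartheta_{34}=a_1+a_2-p$. So by \eqref{eq:t12},
$C_{12}=C_1+C_2+2t_{12}$ is a $J$-invariant operator minus
$a_1a_1'+a_2a_2'$. Hence $J$ commutes with $C_{12}$, and likewise with
$C_{23}$. It then commutes with $\phi$, which has no linear term.

Put $x_i=a_i+k$, $x_i'=a_i'+k$, $u^2=C_{12}+k^2$ and $v^2=C_{23}+k^2$. The
equation $df=\mu\phi$ says that
$\omega_a\circ\phi=(A(x;u)-B(x;v))\,\omega_a$, where
\[
 A=f(x_1,x_2,u)+f(u,x_3,x_4),\qquad B=f(x_2,x_3,v)+f(x_1,v,x_4).
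\]
Applying $J$ to the equation for $a'$ and subtracting, we get
\begin{equation}\label{eq:AB}
 \bigl(A(x;u)-A(x';u)\bigr)\omega_a=\bigl(B(x;v)-B(x';v)\bigr)\omega_a .
\end{equation}

By \eqref{eq:t12}, $t_{12}$ acts on $\sum_mM(m_{12})z^m/m!$ by replacing $M(s)$
with
\[
 \bigl((a_1-s)(a_2-s)+ss'-(p+2k)s\bigr)M(s)-2ss'M(s-1),
\]
where $s'=s+p-a_1-a_2$. This maps $s^j$ to $2(j-p-k)s^{j+1}$ plus lower terms.
So for $j\le p$ the form $C_{12}^j\omega_a$ corresponds to a polynomial in
$m_{12}$ of degree exactly $j$. Likewise $C_{23}^j\omega_a$ corresponds to one
in $m_{23}$.

Let $a$ be the multidegree of a monomial all of whose exponents are large.
Such $a$ are Zariski dense, and for them $(m_{12},m_{23})$ ranges over a set
containing a large square grid. Then \eqref{eq:AB} forces $A(x;u)-A(x';u)$ to
be independent of $u$, and $B(x;v)-B(x';v)$ to be independent of $v$.

The map $x\mapsto x'$ exchanges $x_1+x_2$ with $x_3+x_4$, and negates
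$x_1-x_2$ and $x_3-x_4$. Of the four terms of $A(x;u)-A(x';u)$, only
$f(x_1,x_2,u)$ depends on both $x_1+x_2$ and $x_1-x_2$. Differentiating in
these two variables and in $u$ gives
$\partial_z(\partial_x^2-\partial_y^2)f=0$. The terms $f(u,x_3,x_4)$ of $A$ and
$f(x_1,v,x_4)$ of $B$ give the other two equations. \qed

\bigskip\noindent
\textit{Proof of Lemma~\ref{le:one}.} On the sphere $\mu T$ is given by a
series $f\in\C[x^2,y^2,z^2][[\h]]$ as in \eqref{eq:C2}. For $N\ge5$ this holds
because $SO_{N-1}$ and $O_{N-1}$ have the same invariants of two vectors. For
$N=3$ it holds because $\A=\C[C_1,C_2,C_{12}]$. By assumption
\[
  \log f(x,y,x+y-k)=P(x)+P(y)-P(x+y-k).
\]
For $x=l+k$ put
\[
  \gamma_l=f(x,k+1,x+1)\,f(x+1,k+1,x)\big/f(k+1,k+1,k).
\]
Let $Q(x)=P(x)-P(-x)$. Since $f(x+1,k+1,x)=f(-x-1,k+1,-x)$, we have
\begin{equation}\label{eq:gam}
  \log\gamma_l=Q(x)-Q(x+1)+\text{const}.
\end{equation}

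We now determine $\gamma_l$ from associativity. Let
$\iota:\Ha_l\to\Ha_l\otimes\Ha_1\otimes\Ha_1$ insert the invariant tensor whose
product is $1$. The module $\Ha_l\otimes\Ha_1$ is multiplicity free. If
$\Pi_\nu$ are the projections onto its components, then
$\Phi\iota=\sum_\nu c_\nu\Pi_\nu\iota$ with scalars $c_\nu=1+\Ocal(\h)$.

Let $D_\nu$ be the ratio of the quantum dimension to the dimension, and let
$\dagger$ be the transpose with respect to the invariant bilinear forms. The
scalar $\iota^\dagger\Pi_\nu\iota/\iota^\dagger\iota$ is the normalized partial
trace of $\Pi_\nu$, namely $\dim\nu/(\dim\Ha_l\dim\Ha_1)$. Transport by $\F_0$
shows that $\iota^\dagger\Phi^{-1}\Pi_\nu\Phi\iota/\iota^\dagger\iota$ is the
same partial trace for $\Uh$. It is given by the same formula with quantum
dimensions. The $t_{ij}$ are symmetric and $\psi_0$ is even, so
$\Phi^{-1}=\Phi^\dagger$. Hence $c_\nu^2=D_\nu/(D_lD_1)$.

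Let $w\in\Ha_l$ and let $s_i$ be an orthonormal coordinate. The component of
$s_iw$ in $\Ha_{l-1}$ is $\partial_iw/(2l+2k)$. So $\mu\Pi_\nu\iota$ equals
$l/(2l+2k)$ for $\Ha_{l-1}$, equals $(l+2k)/(2l+2k)$ for $\Ha_{l+1}$, and
vanishes otherwise. Apply $m(m\otimes\id)\Phi=m(\id\otimes m)$ with $m=\mu T$
to $\iota$. In terms of $b_l=\gamma_l(D_lD_{l+1}/D_1)^{1/2}$ the result is
\[
  (2l+2k)D_l=(l+2k)\,b_l+l\,b_{l-1},\qquad l\ge0 .
\]
Let $\Sigma(x)=\sinh(\h x)/(\h x)$. Weyl's formula gives $D_l$, and the
addition formula for $\sinh$ verifies the unique solution of the recursion:
\[
 D_l=\frac{\Sigma(l+k)}{\Sigma(k)}\prod_{i=1}^{2k-1}
 \frac{\Sigma(l+i)}{\Sigma(i)},\qquad
 b_l=\prod_{i=1}^{2k}\frac{\Sigma(l+i)}{\Sigma(i)} .
\]
With $L=\log\Sigma$, Eq.~\eqref{eq:gam} becomes
\[
 Q(x)-Q(x+1)=\tfrac12\bigl(L(x+k)+L(x+1-k)-L(x)-L(x+1)\bigr)+\text{const}.
\]
This determines the odd function $Q$ up to a linear term. The coefficient of
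$\h^6$ in $L$ is $x^6/2835$. In that order the right side therefore has the
leading term $15k(k-1)x^4/2835$, and $Q$ has the leading term
$-k(k-1)x^5/945$. \qed

\end{document}
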